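# Second order difference operators with infinitely many polynomial eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study second order difference operators $D=A\mathfrak s_1+B+C\mathfrak s_{-1}$ with infinitely many polynomial eigenfunctions. Neither orthogonality nor completeness is assumed, and infinitely many degrees may a priori be missing. When the limit of $A/C$ at infinity does not have modulus one, we prove that only finitely many degrees are missing and that $D$ comes from a Charlier or Meixner operator by finitely many Darboux transforms. For all other operators the same conclusion holds, with the Hahn operators added to the list, as soon as infinitely many pairs of consecutive degrees occur. The Wilson and continuous dual Hahn polynomials show that this last hypothesis cannot be dropped.

## 1. Introduction

Durán [4, 5, 6] has constructed exceptional Charlier, Meixner and Hahn polynomials by means of Casorati determinants. Each of these families arises from a classical one through Darboux transforms and omits only finitely many degrees. The purpose of this paper is to show that both properties are forced, under hypotheses much weaker than those defining an exceptional family.

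Bochner [2] and Lancaster [14] determined the second order differential and difference operators with a polynomial eigenfunction of every degree. An exceptional family, as defined in [5], is a complete orthogonal system of polynomial eigenfunctions whose degrees form a proper subset of $\mathbb N$. Gómez-Ullate, Kamran and Milson [10] conjectured that all such families are Darboux transforms of classical ones, and the discrete version of the conjecture is recorded in [5].

For differential operators the conjecture was proved by García-Ferrero, Gómez-Ullate and Milson [7], building on [3] and [16]; see also [8]. That proof assumes that only finitely many degrees are missing, and it rests on counting them. We work with difference operators and make no such assumption. In the Charlier and Meixner range, our set of degrees may be arbitrarily sparse.

Write $\mathfrak s_jf(x)=f(x+j)$, $\Delta=\mathfrak s_1-1$ and $\nabla=1-\mathfrak s_{-1}$. We consider operators
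$$D=A(x)\mathfrak s_1+B(x)+C(x)\mathfrak s_{-1},\qquad A,B,C\in\mathbb C(x),\quad AC\ne0. \tag{1.1}$$
Rationality is no restriction: it follows from Cramer's rule once there are three independent polynomial eigenfunctions. Let $X$ be the set of degrees of the polynomial eigenfunctions of $D$, and put
$$a=\lim_{x\to\infty}\frac{A(x)}{C(x)}\in\mathbb C\cup\{\infty\},\qquad \kappa=\begin{cases}a,&a\ne1,\\-1,&a=1.\end{cases}$$

**Definition 1.1.** An operator $D_0=A_0\Delta-C_0\nabla+r_0$ is *classical* if $r_0$ is constant, $A_0,C_0$ are nonzero polynomials of degree at most two, and $\deg(A_0-C_0)\le1$. A *Darboux transform* replaces $\mathcal Q\mathcal P+\mu$ by $\mathcal P\mathcal Q+\mu$, where $\mu\in\mathbb C$ and $\mathcal P,\mathcal Q$ are first order difference operators with rational coefficients.

Up to normalization, translation and reflection, the classical operators occurring below are those of Charlier ($a=0,\infty$), Meixner ($a\ne0,1,\infty$) and Hahn ($a=1$), with complex parameters. We write $P_n$ for the monic eigenpolynomial of $D_0$ of degree $n$, which exists for large $n$.

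**Theorem 1.2.** *Assume that one of the following conditions holds.*

*(a) $|\kappa|\ne1$ and $X$ is infinite.*

*(b) $|\kappa|=1$, and there is $h\ge1$ with $\kappa^h\ne1$ such that $n,n+h\in X$ for infinitely many $n$.*

*Then there are a classical operator $D_0$, with the same value of $a$, and a nonzero difference operator $\mathcal B$ with rational coefficients such that*
$$D\mathcal B=\mathcal BD_0 .$$
*The set $\mathbb N\setminus X$ is finite, and for large $n$ the eigenpolynomial of $D$ of degree $n$ is a multiple of $\mathcal BP_n$. Up to conjugation by an operator $b(x)\mathfrak s_j$, the operator $D$ is obtained from $D_0$ by finitely many Darboux transforms.*

**Corollary 1.3.** *The conclusions of Theorem 1.2 hold in each of the following cases.*

1. *$X$ contains infinitely many pairs of consecutive integers; for instance, $X$ has upper density greater than $1/2$.*
2. *$X$ is infinite, and $a$ is transcendental or has an algebraic conjugate off the unit circle.*
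3. *$X$ has positive upper density and $\kappa$ is not a root of unity.*
4. *Eigenpolynomials of infinitely many degrees are square summable on $\mathbb N$ with respect to a positive weight $\omega$ satisfying $\omega(x)A(x)=\omega(x+1)C(x+1)$ for large $x$. In this case $D_0$ is a Charlier or Meixner operator.*

The discrete conjecture, for families with finitely many gaps, is contained in case 1. Case 4 shows that for Sturm–Liouville problems on $\mathbb N$ one needs neither completeness nor any condition on the degrees. The analogous statement for differential operators is false, as the polynomials $L_n^\alpha(x^N)$ show.

The families of [5] were found by duality. The theorem also shows that this method can only lead to Darboux transforms of Charlier and Meixner polynomials. Compare Leonard's theorem [15], where both families are assumed orthogonal.

**Corollary 1.4.** *Let $(q_v)_{v\in\mathbb N}$ be orthogonal polynomials for a positive measure. Let $U\subset\mathbb N$ be infinite, and let $p_u$, $u\in U$, be polynomials with $\deg p_u=u$. Assume that $\xi_up_u(v)=\zeta_vq_v(u)$ for all $u\in U$ and $v\in\mathbb N$, with nonzero constants $\xi_u,\zeta_v$. Then, for large $u\in U$, $p_u$ is a multiple of $\mathcal BP_u$, where the $P_u$ are Charlier or Meixner polynomials and $\mathcal B$ is a fixed difference operator with rational coefficients.*

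The paper is organized as follows. Section 2 contains preliminaries. In Section 3 we estimate an eigenpolynomial of large degree on both sides of the singular points of $D$. In Section 4 we deduce that a certain formal solution of $Df=\lambda f$ has no poles, and hence that $D$ has the local structure of a classical operator for generic $\lambda$. This is the step that replaces the count of missing degrees. In Section 5 we construct $\mathcal B$. Section 6 contains the proofs of the corollaries and the examples showing that condition (b) is needed.

Several of our tools have known origins. The estimates of Section 3 are of discrete Liouville–Green type [9]. The local invariants of Section 4 are van Hoeij's valuation growths [11]. The count in Section 5 is a version of the rigidity argument of Katz [12]; see [1] for difference equations. The passage from an intertwining relation to a chain of Darboux transforms follows [16] and [7].

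We do not settle the case in which $|\kappa|=1$ and (b) fails, beyond Corollary 1.3(2). We conjecture that if $X$ is infinite, the only further operators are the Darboux transforms of the continuous dual Hahn and Wilson operators.

## 2. Preliminaries

From now on $X$ is infinite.

### 2.1. The three types of operators

Put $r=A+B+C$. Then
$$x^{-s}D(x^s)=r+s\frac{A-C}{x}+\binom s2\frac{A+C}{x^2}+\binom s3\frac{A-C}{x^3}+\cdots=\sigma(s)x^e+O(x^{e-1}), \tag{2.1}$$
where $e=\max\{\deg r,\ \deg(A-C)-1,\ \deg(A+C)-2\}$ and $\sigma$ is a nonzero polynomial of degree at most two.

If $e>0$, then $\sigma$ would vanish on $X$. If $e<0$, or if $e=0$ and $\sigma$ is constant, then all eigenpolynomials would have the same eigenvalue. This is impossible, because a second order equation has at most two independent polynomial solutions. Hence $e=0$, the polynomial $\sigma$ is not constant, and an eigenpolynomial of degree $n$ has eigenvalue $\lambda_n=\sigma(n)$.

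The reflection $x\to-x$ replaces $a$ by $1/a$ and does not affect the theorem. After reflecting and multiplying $D$ by a constant, we are in one of three cases.

- **Type C:** $C\sim x$, $A=O(1)$, $a=0$, and $\sigma(s)=-s+r(\infty)$.
- **Type M:** $C\sim x$, $A\sim ax$ with $0<|a|\le1$, $a\ne1$, and $\sigma(s)=(a-1)s+r(\infty)$.
- **Type H:** $A\sim C\sim x^2$, $a=1$, and $\sigma(s)=s^2+O(s)$.

**Lemma 2.1.** *For large $n\in X$ there is a unique monic eigenpolynomial $y_n$ of degree $n$. For $|x|\asymp n^6$,*
$$y_n(x)=x^n(1+o(1)),\qquad \frac{y_n(x\pm1)}{y_n(x)}=1\pm\frac nx+o(1/x). \tag{2.2}$$

*Proof.* Write $x^{-s}D(x^s)=\sum_l d_l(s)x^{-l}$. For $0\le s\le n$ this function is $O(n^2)$ on $|x|=n$, so $d_l(s)=O(n^{l+2})$ uniformly in $l$. The coefficients of $y_n=\sum c_jx^{n-j}$ satisfy
$$(\sigma(n)-\sigma(n-j))\,c_j=\sum_{i<j}d_{j-i}(n-i)\,c_i .$$
For large $n$, the factor on the left is bounded away from zero when $1\le j\le n$. This gives uniqueness and, by induction, $|c_j|\le(Kn^3)^j$ for a constant $K$. Hence the zeros of $y_n$ are $O(n^3)$, and (2.2) follows. ∎

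### 2.2. Darboux transforms

Let $\mathcal R$ be the ring of difference operators with rational coefficients. The order of an operator is the difference between its largest and smallest shifts. The Euclidean algorithm is available in $\mathcal R$.

**Lemma 2.2.** *Let $D,D_0$ be of the form (1.1). If $D\mathcal B=\mathcal BD_0$ with $0\ne\mathcal B\in\mathcal R$, then, up to conjugation by some $b(x)\mathfrak s_j$, the operator $D$ is obtained from $D_0$ by finitely many Darboux transforms.*

*Proof.* We use induction on the order of $\mathcal B$; order zero is clear. Right multiplication by $D_0$ is a $\mathbb C(x)$-linear endomorphism of $\mathcal R/\mathcal R\mathcal B$, and it commutes with left multiplication by $\mathfrak s_1$. Its characteristic polynomial therefore has periodic, hence constant, coefficients. If $\mu$ is a root, then $\mathcal B$ and $D_0-\mu$ have a common right factor of order one or two.

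If the order is two, then $\mathcal B=\mathcal B_1(D_0-\mu)$ and $D\mathcal B_1=\mathcal B_1D_0$. Otherwise $D_0=\mathcal Q\mathcal P+\mu$ and $\mathcal B=\mathcal B_1\mathcal P$, so $D\mathcal B_1=\mathcal B_1(\mathcal P\mathcal Q+\mu)$. ∎

### 2.3. The characteristic equation

Let $\hat w_\pm(x,n)$, with $|\hat w_-|\le|\hat w_+|$, be the roots of
$$A(x)w+B(x)+C(x)/w=\sigma(n).$$
Here $n$ may be complex. For fixed $\xi=x/n$ and $n\to\infty$, they tend to the roots $w_\pm(\xi)$ of
$$\xi=\frac{(a-1)w}{(1-w)(1-aw)}\quad\text{(types C, M)},\qquad w+\frac1w-2=\frac1{\xi^2}\quad\text{(type H)}. \tag{2.3}$$
In type C we put $w_+=\infty$. As $\xi\to0$ we have $w_-\to0$ and $w_+\to\infty$.

The moduli of $w_\pm$ coincide exactly when $1/\xi$ lies on a certain segment $\mathcal I$. Its endpoints are $(1-\sqrt a)/(1+\sqrt a)$ and the reciprocal of this number in types C and M, and $\pm2i$ in type H. Thus $\mathcal I$ lies in the open right half plane if $|a|<1$, and on the imaginary axis if $|a|=1$. When $|a|<1$, let $\xi_*$ be the smallest positive $\xi$ with $1/\xi\in\mathcal I$, or $\xi_*=\infty$ if there is none.

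Call a closed interval $\Gamma$, contained in $[0,\infty)$ or in $(-\infty,0]$, *regular* if $1/\xi\notin\mathcal I$ for all nonzero $\xi\in\Gamma$. The interval $(-\infty,0]$ is always regular, and $[0,\infty)$ is regular if $|a|=1$. If $|a|<1$, then $[0,\xi_1]$ is regular for $\xi_1<\xi_*$, and $[\xi_2,\infty)$ is regular for large $\xi_2$.

Put $\mu=\min\{1,|n/x|\}$ if $|a|=1$, and $\mu=1$ if $|a|<1$.

**Lemma 2.3.** *Let $\Gamma$ be regular. There is $c_0>0$ such that, for large $|x|$ and $|n|$ with $\operatorname{Re}\xi\in\Gamma$ and $|\operatorname{Im}\xi|\le c_0|\xi|$,*
$$\hat w_\pm=w_\pm(\xi)\bigl(1+O(1/x)\bigr),\qquad \Bigl|\frac{\hat w_-}{\hat w_+}\Bigr|\le1-c_0\mu,\qquad \partial_x\log\hat w_\pm=O(\mu/x), \tag{2.4}$$
*except that the first estimate is omitted for $\hat w_+$ in type C. For large $\xi$, one root of (2.3) is $1+1/\xi+O(\xi^{-2})$. It is $w_+$ if $|a|=1$ and $\operatorname{Re}\xi>0$, and it is $w_-$ otherwise.*

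*Proof.* Put $\eta=n/x$, and divide the characteristic equation by $x$, or by $x^2$ in type H. For bounded $\eta$ in types C and M, the equation is holomorphic in $(1/x,\eta)$, and its finite roots at $1/x=0$ are simple. For bounded $\eta$ in type H, put $w=1+\eta\omega$. The equation for $\omega$ is holomorphic in $(1/n,\eta)$ and has simple roots at $1/n=0$. For large $\eta$, use the variables $(1/x,1/\eta)$ and the unknown $\eta w$, or $\eta^2w$ in type H.

In each range, the implicit function theorem and the identity $\hat w_+\hat w_-=C/A$ give the first and third estimates. The second follows by compactness, except near $\eta=0$ when $|a|=1$. There, the root close to $1+\eta$ divided by the other root is $a(1+2\eta+o(\eta))$. This gives both the estimate and the last assertion. ∎

## 3. Asymptotic behavior of the eigenpolynomials

With $\lambda=\sigma(n)$, consider the Riccati equation
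$$\rho(x-1)=\frac{C(x)}{\lambda-B(x)-A(x)\rho(x)}. \tag{3.1}$$

**Lemma 3.1.** *Let $K$ be large enough. Consider a row of points $x_0,x_0+1,\dots,x_0+J$ on which (2.4) holds, with $\operatorname{Re}x_0$ and $|n|$ large in terms of $K$. If a solution of (3.1) satisfies $|\rho/\hat w_--1|\le K/|x|$ at the right end, then it does so along the whole row. Moreover, if $Dy=\lambda y$, then $z(x)=y(x+1)-\rho(x)y(x)$ satisfies*
$$z(x)=\hat w_+(x)\bigl(1+O(1/x)\bigr)\,z(x-1), \tag{3.2}$$
*with a factor that does not depend on $y$.*

*Proof.* Write $\rho=\hat w_-(1+t)$ and $\theta=\hat w_-/\hat w_+$. Equation (3.1) becomes
$$1+t(x-1)=\frac{\hat w_-(x)}{\hat w_-(x-1)}\cdot\frac1{1-\theta(x)t(x)} .$$
If $|t(x)|\le K/|x|$, then (2.4) gives
$$|t(x-1)|\le\frac K{|x|}\Bigl(1-c_0\mu+\frac{2K}{|x|}\Bigr)+O\Bigl(\frac\mu{|x|}\Bigr).$$
Since $\mu|x|\ge\min\{|x|,|n|\}$, the right side is at most $K/|x|\le K/|x-1|$. Finally, the equation for $y$ gives
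$$z(x)=\frac{C(x)}{A(x)\rho(x-1)}\,z(x-1)=\hat w_+(x)\bigl(1-\theta(x)t(x)\bigr)z(x-1).\qquad∎$$

The same lemma holds for the reflected equation, whose characteristic roots are $1/\hat w_\pm$.

Let $x$ vary in a fixed closed disc far to the right. Define $\rho_R$ by (3.1) and $\rho_R(x+J)=\hat w_-(x+J)$. Here $J=n^6$ if $|a|=1$, and $J=\lfloor\xi_1n\rfloor$ if $|a|<1$, where $\xi_1<\xi_*$ will be chosen in Lemma 3.3. Symmetrically, for $x$ in a fixed disc far to the left, define $\rho_L$ by
$$\rho_L(x+1)=\frac{A(x)}{\lambda-B(x)-C(x)\rho_L(x)},\qquad \rho_L(x-J)=\frac1{\hat w_+(x-J)},\quad J=n^6. \tag{3.3}$$
When we compare the degrees $n$ and $n+h$, we use the same $J$ for both. Put
$$z_{R,n}(x)=y_n(x+1)-\rho_R(x)y_n(x),\qquad z_{L,n}(x)=y_n(x-1)-\rho_L(x)y_n(x).$$

**Lemma 3.2.** *There is a constant $K_L\ne0$ such that*
$$z_{L,n}(x)=(K_Ln)^n\exp O(\log n), \tag{3.4}$$
*where the exponent is holomorphic in $x$ and the estimate is uniform on the disc. If $n,n+h\in X$, then $z_{L,n+h}/z_{L,n}\sim(eK_Ln)^h$. If $|a|=1$, the same statements hold for $z_{R,n}$, with $K_R=\kappa K_L$ in place of $K_L$.*

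*Proof.* We treat $z_{R,n}$ for $|a|=1$. By (2.2) and Lemma 2.3,
$$z_{R,n}(x+J)=J^n\,b_n\,(1+o(1)),$$
where $b_n=1-1/a$ in type M and $b_n=2n/J$ in type H. By (3.2),
$$z_{R,n}(x)=z_{R,n}(x+J)\,e^{-S(n)},$$
where $S$ is the sum of the logarithms of the $J$ factors in (3.2).

With $J$ fixed, $S(\nu)$ is holomorphic in $x$ and in the complex parameter $\nu$ for $|\nu-n|\le c_1n$, with $c_1$ small. Take the branch of $\log w_+$ that vanishes at infinity. Since $(\log w_+)'=O(1/\xi)$, comparison of a sum with an integral gives
$$S(\nu)=\nu\int_0^{J/\nu}\log w_+\,d\xi+O(\log n)=\nu\log\frac J\nu-\nu\log K_R+O(\log n),$$
where
$$K_R=\lim_{\xi\to+\infty}\xi\exp\Bigl(-\int_0^\xi\log w_+\Bigr).$$
This proves (3.4) for $z_{R,n}$. By Cauchy's estimate, the error term in $S$ changes by $O(n^{-1}\log n)$ between $\nu=n$ and $\nu=n+h$. This gives the asymptotics of the quotient.

On the left the argument is the same for all three types. There $z_{L,n}(x-J)=(-J)^nb_n(1+o(1))$, with $b_n=1-a$ in types C and M and $b_n=2n/J$ in type H. The constant is
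$$K_L=\lim_{\xi\to-\infty}\xi\exp\Bigl(-\int_0^\xi\log w_-\Bigr).$$

It remains to compare the two constants. In type H we have $w_-(-\xi)=1/w_+(\xi)$, so $K_R=-K_L$. In types C and M, differentiation shows that
$$\xi\log w+\log\frac{1-aw}{1-w}$$
is a primitive of $\log w$ along any root $w(\xi)$ of (2.3). Hence, for a continuous root on a real half line that tends to $1$ at infinity,
$$\lim_{\xi\to\pm\infty}\xi\exp\Bigl(-\int_0^\xi\log w\Bigr)=\begin{cases}\dfrac1{e(a-1)},&w(0)=0,\\[2mm] \dfrac a{e(a-1)},&w(0)=\infty.\end{cases} \tag{3.5}$$
So $K_L=1/(e(a-1))$, and $K_R=aK_L$ when $|a|=1$. ∎

**Lemma 3.3.** *If $|a|<1$, then $\xi_1$ can be chosen so that $z_{R,n}=O(e^{-cn}|K_Ln|^n)$ for some $c>0$.*

*Proof.* Write $\|y_n(x)\|=|y_n(x)|+|y_n(x+1)|$. By (2.2), the Riccati solution $y_n(x+1)/y_n(x)$ satisfies the hypothesis of Lemma 3.1 at $x+n^6$. The lemma applies on the regular interval $[\xi_2,\infty)$ and gives, for $\xi=\xi_2$,
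$$\frac1n\log\|y_n(x+\lfloor\xi n\rfloor)\|\le\log n+\lim_{\Xi\to\infty}\Bigl(\log\Xi-\int_\xi^\Xi\log|w_-|\Bigr)+o(1). \tag{3.6}$$

*Type C.* Take $\xi_1=1/2$. The backward transfer matrices are bounded for $\xi\ge1/2$, so $\log|z_{R,n}(x+J)|\le n\log n+O(n)$. On the remaining row we have $|\hat w_+|\ge cn$. Hence (3.2) gives $\log|z_{R,n}(x)|\le\frac12n\log n+O(n)$, which is more than we need.

*Type M.* On $[\xi_1,\xi_2]$, the backward transfer matrices converge uniformly to a continuous matrix $N(\xi)$ with spectral radius $1/|w_-|$. We have $\|N^l\|=O(l\,|w_-|^{-l})$. Split the product of transfer matrices into blocks of length $l$, and let first $n$ and then $l$ tend to infinity. This shows that (3.6) also holds for $\xi=\xi_1$. By (3.2),
$$\frac1n\log|z_{R,n}(x)|\le\log n+G(\xi_1)+o(1),$$
where
$$G(\xi_1)=\lim_{\Xi\to\infty}\Bigl(\log\Xi-\int_{\xi_1}^\Xi\log|w_-|\Bigr)-\int_0^{\xi_1}\log|w_+| .$$

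Let $W$ be a continuous root of (2.3) on $(0,\infty)$ that tends to $1$ at infinity. The positive $\xi$ with $1/\xi\in\mathcal I$ form an interval, possibly a point or empty. So $|W|=|w_-|$ for $\xi\ge\xi_*$, while on $(0,\xi_*)$ either $W=w_-$ or $W=w_+$.

If $W=w_-$ there, which is the case when $\xi_*=\infty$, then (3.5) gives
$$G(\xi_1)=\log|K_L|-\int_0^{\xi_1}\log|w_+/w_-|<\log|K_L|.$$
If $W=w_+$ there, then (3.5) gives $G(\xi_1)\to\log|aK_L|<\log|K_L|$ as $\xi_1\to\xi_*$. ∎

## 4. Local structure of the operator

In this section $D$ satisfies (a) or (b). Fix an orbit $\zeta+\mathbb Z$ with $\zeta\in\mathbb C$. For a rational function $F$, let $v(F)$ be its number of zeros minus its number of poles in the orbit.

Choose points $x_L$ and $x_R$ of the orbit, far to the left and far to the right, beyond all zeros of $A,C$ and all poles of $A,B,C$. Choose $\delta>0$ so that no such zero or pole has the form $x+\epsilon$ with $x$ in the orbit and $0<|\epsilon|\le\delta$. From now on, all functions are evaluated at $x+\epsilon$, with $x$ in the orbit.

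Iterating (3.1) and (3.3) gives formal continued fractions
$$\rho_R(x)=\frac{C(x+1)}\lambda+\cdots,\qquad \rho_L(x)=\frac{A(x-1)}\lambda+\cdots .$$
At $x_R$ and $x_L$, respectively, these series in $1/\lambda$ have coefficients holomorphic in $|\epsilon|\le\delta$. They are the asymptotic expansions of the functions $\rho_R,\rho_L$ of Section 3, because those functions are bounded at any fixed number of further steps.

Let $\mathcal D$ be the tridiagonal matrix of $D$ on the points $x_L,\dots,x_R$, with $C\rho_L$ added to its first diagonal entry and $A\rho_R$ added to its last. Let $e_x$ denote the coordinate vectors, and put
$$\psi^L=C(x_L)(\lambda-\mathcal D)^{-1}e_{x_L},\qquad \psi^R=A(x_R)(\lambda-\mathcal D)^{-1}e_{x_R}.$$
On the circle $|\epsilon|=\delta$ the matrix $\mathcal D$ is bounded. By the Neumann series, $\psi^L$ and $\psi^R$ have asymptotic expansions $\Psi^L$ and $\Psi^R$ in powers of $1/\lambda$, with coefficients meromorphic in the disc.

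The equation $Dy_n=\lambda_ny_n$ says that $y_n=z_{L,n}(x_L)\psi^L+z_{R,n}(x_R)\psi^R$. Thus, on the circle,
$$\frac{y_n}{z_{L,n}(x_L)}=\psi^L+\gamma_n\psi^R,\qquad \gamma_n(\epsilon)=\frac{z_{R,n}(x_R+\epsilon)}{z_{L,n}(x_L+\epsilon)}. \tag{4.1}$$
By Lemma 3.2, the left side and $\gamma_n$ are holomorphic in the disc.

**Lemma 4.1.** *All coefficients of $\Psi^L$ are holomorphic at $\epsilon=0$.*

*Proof.* It suffices to show that the negative Laurent coefficients of $\gamma_n\psi^R$ on the circle are $O(n^{-N})$ for every $N$. By (4.1) the same is then true for $\psi^L$, along an infinite sequence of $n$, and this proves the lemma.

In case (a), Lemmas 3.2 and 3.3 show that $\gamma_n$ is exponentially small, and we are done.

In case (b), Lemma 3.2 gives $\gamma_n=\kappa^n\exp O(\log n)$ with a holomorphic exponent. Hence, for some $c$,
$$n^{-c}\le|\gamma_n|\le n^c,\qquad \gamma_n^{(j)}(0)=O\bigl(|\gamma_n(0)|\log^jn\bigr),\qquad \frac{\gamma_{n+h}(0)}{\gamma_n(0)}\to\kappa^h. \tag{4.2}$$
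So it is enough to prove that the coefficients of $\Psi^R$ are holomorphic.

Suppose that some component of $\Psi^R$ has a coefficient with a pole. Let $\lambda^{-s}f(\epsilon)$ be its first such term, and write $f=f_0\epsilon^{-d}+\cdots$ with $f_0\ne0$ and $d\ge1$. Apply
$$\ell(g)=\frac1{2\pi i}\oint_{|\epsilon|=\delta}\epsilon^{d-1}g\,d\epsilon$$
to that component of (4.1), and replace $\psi^R$ by a long truncation of $\Psi^R$. The terms before $\lambda^{-s}f$ contribute nothing. By (4.2), each later term contributes $\gamma_n(0)\lambda_n^{-s}o(1)$, and so does the remainder. Therefore
$$\ell(\psi^L)+\gamma_n(0)\lambda_n^{-s}\bigl(f_0+o(1)\bigr)=0 .$$

Since $|\gamma_n(0)|\ge n^{-c}$, the formal series $\ell(\Psi^L)$ is not zero. Thus $\gamma_n(0)$ is asymptotic to a nonzero constant times a fixed power of $\lambda_n$. This gives $\gamma_{n+h}(0)/\gamma_n(0)\to1$, which contradicts (4.2) because $\kappa^h\ne1$. ∎

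Now regard $\lambda$ as an indeterminate, and put $k=\mathbb C(\lambda)$ and $\hat k=\mathbb C((1/\lambda))$. The solutions of $Df=\lambda f$ on the orbit with values in $k((\epsilon))$ form a two-dimensional space. It contains three $k[[\epsilon]]$-lattices:

- $\mathcal L^-$, the solutions without poles far to the left;
- $\mathcal L^+$, the solutions without poles far to the right;
- $\mathcal L$, the solutions without poles anywhere in the orbit.

Each is defined by finitely many linear conditions on the Laurent coefficients of the initial values, and these conditions are polynomial in $\lambda$. So the three lattices are compatible with extension of $k$, and with specialization at all but finitely many $\lambda\in\mathbb C$.

**Lemma 4.2.** *In every orbit the following statements hold.*

1. *$v(A)\ge0$ and $v(C)\ge0$.*
2. *There is a basis $f_1,f_2$ of $\mathcal L^-$ such that $\epsilon^{e_1}f_1,\epsilon^{e_2}f_2$ is a basis of $\mathcal L^+$, where*
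$$e_1+e_2=v(A)-v(C),\qquad |e_1-e_2|\le v(A)+v(C).$$
3. *For all but finitely many $\lambda\in\mathbb C$, a rational solution of $Df=\lambda f$ has no pole in the orbit.*

*Proof.* *First step.* The value of the formal series $\rho_R(x_R)$ at $\epsilon=0$ does not belong to $k$.

All the values $\rho_R(x_R+j)$, $j\ge0$, are nonzero and $O(1/\lambda)$. Suppose that $\rho_R(x_R)=Q_1/Q_0$ with polynomials $Q_0,Q_1$ in $\lambda$. Then (3.1) gives $\rho_R(x_R+j)=Q_{j+1}/Q_j$ with nonzero polynomials $Q_j$ of strictly decreasing degrees. This is impossible.

*Second step.* We construct a basis of $\mathcal L$ over $\hat k[[\epsilon]]$. Using the formal continued fractions, define
$$z_L(f)=f(x_L-1)-\rho_L(x_L)f(x_L),\qquad z_R(f)=f(x_R+1)-\rho_R(x_R)f(x_R).$$
By Lemma 4.1, $\Psi^L$ extends to a solution $\Psi$ with values in $\hat k[[\epsilon]]$. It satisfies $z_L(\Psi)=1$ and $z_R(\Psi)=0$.

The polynomial $y_n$ cannot vanish at both $x_R$ and $x_R+1$, since it would then vanish at all later points of the orbit. This holds for infinitely many eigenvalues. Hence $\mathcal L$ contains an element $u$, defined over $k$, whose values at $x_R$ and $x_R+1$ are not both divisible by $\epsilon$. By the first step, $z_R(u)$ is a unit of $\hat k[[\epsilon]]$. Put
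$$\Phi=\frac{u-z_L(u)\Psi}{z_R(u)} .$$
This solution has no poles, and $z_L(\Phi)=0$, $z_R(\Phi)=1$. So every solution can be written as $f=z_L(f)\Psi+z_R(f)\Phi$. It follows that $\mathcal L^-\cap\mathcal L^+=\mathcal L$, with basis $\Psi,\Phi$. Specializing $\lambda$ proves (3).

*Third step.* The Casoratian $\Psi(x)\Phi(x+1)-\Psi(x+1)\Phi(x)$ is multiplied by $C(x)/A(x)$ in passing from $x-1$ to $x$. Let $g_-\ge0$ and $g_+\ge0$ be its orders in $\epsilon$ far to the left and far to the right. Then
$$g_+-g_-=v(C)-v(A).$$
At $x_R$ the Casoratian equals $\Psi(x_R)$. By the Neumann series, the leading coefficient of $\Psi(x_R)$ in $1/\lambda$ is $\prod_{x=x_L}^{x_R}C(x+\epsilon)$. Hence $0\le g_+\le v(C)$, and so $0\le g_-\le v(A)$. This proves (1).

The numbers $g_\pm$ are the codimensions of $\mathcal L^-\cap\mathcal L^+$ in $\mathcal L^\pm$. The theorem on elementary divisors gives a basis as in (2), with $e_1+e_2=g_--g_+$ and $|e_1|+|e_2|=g_-+g_+$. This proves (2). ∎

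## 5. Constructing the intertwining operator

We now prove Theorem 1.2.

By Lemma 4.2(1), there are polynomials $A_0,C_0$ with the same leading terms at infinity as $A,C$, and with $v(A_0)=v(A)$ and $v(C_0)=v(C)$ in every orbit. In particular, $A$ tends to a nonzero constant in type C. The quotient $AC_0/(A_0C)$ has $v=0$ in every orbit, so it equals $1+j/x+O(x^{-2})$ with $j\in\mathbb Z$. Moving a zero of $C_0$ by an integer, we arrange that
$$\frac{C_0}{A_0}=\frac CA\bigl(1+O(x^{-2})\bigr). \tag{5.1}$$

The classical operator $D_0=A_0\Delta-C_0\nabla+r(\infty)$ has the same type and the same polynomial $\sigma$ as $D$. It has eigenpolynomials of all large degrees, so Lemma 4.2 applies to it as well. We mark the objects attached to $D_0$ with a subscript or superscript $0$. Put $d=\deg A+\deg C$, so that $d=1,2,4$ in types C, M, H.

Let $\nu$ be an indeterminate, and put $\mathbb K=\mathbb C(\nu)$ and $\lambda=\sigma(\nu)$. Write $Df=\lambda f$ as $Y(x+1)=M(x)Y(x)$, where $Y=(f(x),f(x+1))^T$. For $2\times2$ matrices $R$ over $\mathbb K(x)$, define
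$$(\tau R)(x)=M(x)^{-1}R(x+1)M_0(x).$$
We look for a nonzero fixed point of $\tau$.

*First step: the finite points.* At each point $x$ of an orbit, the matrix $R(x+\epsilon)$ defines a linear map $R_x$ from local solutions for $D_0$ to local solutions for $D$. We have $(\tau R)_x=R_{x+1}$.

Choose a point $x_*$ in each orbit. Let $\mathcal H$ be the space of matrices $R$, with poles only at complex points, such that in every orbit
$$R_x\mathcal L_0^-\subset\mathcal L^-\quad(x-x_*\le0),\qquad R_x\mathcal L_0^+\subset\mathcal L^+\quad(x-x_*>0).$$
At all but finitely many points, this condition just says that $R$ has no pole. So there is a nonzero $\Omega\in\mathbb C[x]$ with
$$\Omega\,\mathrm{Mat}_2(\mathbb K[x])\subset\mathcal H\subset\Omega^{-1}\mathrm{Mat}_2(\mathbb K[x]). \tag{5.2}$$

For $R\in\mathcal H$, we have $\tau R\in\mathcal H$ if and only if $R_{x_*+1}\mathcal L_0^-\subset\mathcal L^-$ in every orbit. We use the bases of Lemma 4.2(2), for which $e_1+e_2=e_1^0+e_2^0$. In a given orbit, the number of linear conditions is at most
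$$\sum_{i,j}\max\{0,e_j^0-e_i\}=\max\{|e_1-e_2|,\ |e_1^0-e_2^0|\}\le v(A)+v(C).$$
Summing over the orbits, we see that $\mathcal H'=\{R\in\mathcal H:\tau R\in\mathcal H\}$ has codimension at most $d$ in $\mathcal H$.

*Second step: the point at infinity.* Comparing coefficients, one finds two solutions $w_1,w_2\in\mathbb K((1/x))$ of
$$A(x)w(x)+B(x)+C(x)/w(x-1)=\lambda .$$
The first is $w_1=1+\nu/x+\cdots$. In types C and M, the second satisfies $w_2\sim C/A$. In type H it is $w_2=1+\nu'/x+\cdots$, where $\nu'$ is the other root of $\sigma(s)=\lambda$.

With $P=\begin{pmatrix}1&1\\w_1&w_2\end{pmatrix}$, we have $M(x)P(x)=P(x+1)\operatorname{diag}(w_1,w_2)$. Taking determinants and using (5.1) gives $w_i^0/w_i=1+O(x^{-2})$. Such a series has the form $g(x+1)/g(x)$ with $g\in\mathbb K[[1/x]]$. After rescaling the columns of $P_0$, we may therefore assume that
$$M_0(x)P_0(x)=P_0(x+1)\operatorname{diag}(w_1,w_2).$$

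Put $\hat R=P^{-1}RP_0$. Then $\tau$ acts by
$$\hat R_{ij}(x)\longmapsto\frac{w_j}{w_i}\,\hat R_{ij}(x+1).$$
So $\tau-1$ raises the degree of $\hat R_{ij}$ by at most $\delta_{ij}$, where $\delta_{11}=\delta_{22}=-1$ and
$$(\delta_{12},\delta_{21})=(1,0),\quad(0,0),\quad(-1,-1)$$
in types C, M, H, respectively. In every case $\sum\delta_{ij}=-d$.

Define
$$\mathcal H_N=\{R\in\mathcal H:\deg\hat R_{ij}\le N\},\qquad \tilde{\mathcal H}_N=\{R\in\mathcal H:\deg\hat R_{ij}\le N+\delta_{ij}\}.$$
By (5.2), these spaces have finite dimension, and the coefficients of the $\hat R_{ij}$ above a fixed degree can be prescribed freely. Hence $\dim\tilde{\mathcal H}_N=\dim\mathcal H_N-d$ for large $N$. By the first step, the map
$$\tau-1:\ \mathcal H'\cap\mathcal H_N\longrightarrow\tilde{\mathcal H}_N \tag{5.3}$$
has a source whose dimension is at least that of its target.

*Third step: (5.3) is not onto for large $N$.* On the entry $\hat R_{11}$, the operator $\tau-1$ acts as $\Delta$, and the image of $\Delta$ has no term in $1/x$. So it suffices to find $R\in\mathcal H$ such that $\hat R_{11}$ has such a term.

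Suppose there is none. By (5.2), the product of $\Omega$, the first column of $P_0$ and the first row of $P^{-1}$ is then a polynomial matrix. Hence $w_1^0$ is a rational function of $x$.

In an orbit of the algebraic closure of $\mathbb K$ that does not meet $\mathbb C$, the matrix $M_0$ is regular and invertible at every point. So $w_1^0$ has as many zeros as poles in that orbit. Consequently, the sum of the poles of $w_1^0$ minus the sum of its zeros lies in $\mathbb C$. But this number is the coefficient of $1/x$ in $w_1^0$, which is $\nu$. This is a contradiction.

*Fourth step: conclusion.* It follows that (5.3) has a nonzero kernel. The matrices $M$ and $M_0$ are defined over $\mathbb C(\lambda)$. We expand an element of the kernel in a basis of $\mathbb K$ over $\mathbb C(\lambda)$ and clear denominators in $\lambda$, using (5.2). This gives $R\ne0$ with entries in $\mathbb C(x)[\lambda]$ such that
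$$R(x+1)M_0(x)=M(x)R(x).$$

The first row of $R$ is nonzero, since it determines the second. Write it as $\bigl(\sum F_i(x)\lambda^i,\ \sum G_i(x)\lambda^i\bigr)$, and put
$$\mathcal B=\sum_i(F_i+G_i\mathfrak s_1)D_0^i .$$
The extreme shifts of the term with the largest $i$ show that $\mathcal B\ne0$. By construction, $D\mathcal BP_n=\lambda_n\mathcal BP_n$ for all large $n$. Thus $D\mathcal B-\mathcal BD_0$ annihilates infinitely many independent polynomials, and so it is zero.

The poles of $\mathcal BP_n$ lie in a fixed finite set. By Lemma 4.2(3), $\mathcal BP_n$ is a polynomial for large $n$.

Write $\mathcal B=\sum b_j(x)\Delta^j\mathfrak s_{-l}$ for a suitable $l$. This shows that $\mathcal B(x^n)=\beta(n)x^{n+m}+\cdots$, with a fixed integer $m$ and a nonzero polynomial $\beta$. So for large $n$, $\mathcal BP_n$ is an eigenpolynomial of degree $n+m$ with eigenvalue $\sigma(n)$, which forces $m=0$. Lemmas 2.1 and 2.2 now complete the proof of Theorem 1.2. ∎

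## 6. Consequences and examples

*Proof of Corollary 1.3.* Since $\kappa\ne1$, case 1 falls under (a), or under (b) with $h=1$.

In case 2, some automorphism of $\mathbb C$ sends $a$ off the unit circle. Applied to the coefficients, it preserves $X$, the class of classical operators and all the conclusions of the theorem. So (a) applies.

In case 3, some difference $h$ occurs infinitely often between elements of $X$. So (a) or (b) applies.

In case 4, the ratio $\omega(x+1)/\omega(x)=A(x)/C(x+1)$ is a rational function with limit $a\in[0,\infty]$. If $a\ge1$, then $\omega(x)\ge x^{-N}$ for some $N$ and all large $x$, so only finitely many degrees are square summable. Hence $0\le a<1$, and (a) applies. ∎

*Proof of Corollary 1.4.* Write the three term recurrence relation as $tq_v=a_vq_{v+1}+b_vq_v+c_vq_{v-1}$, with $b_v$ real and $a_vc_{v+1}>0$. By duality, $Dp_u=up_u$ on $\mathbb N$, where
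$$A(v)=a_v\frac{\zeta_v}{\zeta_{v+1}},\qquad B(v)=b_v,\qquad C(v)=c_v\frac{\zeta_v}{\zeta_{v-1}} .$$
By Cramer's rule, these coefficients agree with rational functions for large $v$, and then $Dp_u=up_u$ holds identically.

Here $\sigma(s)=s$. So (2.1) gives
$$A=\alpha x+O(1),\qquad C=\gamma x+O(1),\qquad B=-(\alpha+\gamma)x+O(1),$$
with $\alpha-\gamma=1$. Since $B$ is real, $\alpha$ and $\gamma$ are real. Since $A(v)C(v+1)>0$, we have $\alpha\gamma\ge0$. Hence $|\alpha|\ne|\gamma|$, and (a) applies. ∎

We finally show that condition (b) cannot be omitted and that the density $1/2$ in Corollary 1.3 is optimal. For $m=3$ or $m=4$, and parameters with $2a_i\notin\mathbb Z$, let
$$A(x)=\frac{\prod_{i=1}^m(x+a_i)}{2x(2x+1)},\qquad C(x)=A(-x),\qquad B=-A-C .$$
Then $a=-1$ if $m=3$ and $a=1$ if $m=4$, so $\kappa=-1$ in both cases. The continuous dual Hahn and Wilson polynomials in the variable $-x^2$ [13, §§9.1, 9.3] are eigenfunctions of these operators. Thus $X$ contains every large even integer.

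Comparing the largest shifts in a relation $D\mathcal B=\mathcal BD_0$ gives $v(A)=v(A_0)\ge0$ in every orbit. Here, however, $v(A)=-1$ in the orbit $\mathbb Z$. So these operators are not Darboux transforms of classical ones.

## References

[1] D. Arinkin, A. Borodin, Moduli spaces of d-connections and difference Painlevé equations, Duke Math. J. 134 (2006), 515–556.

[2] S. Bochner, Über Sturm–Liouvillesche Polynomsysteme, Math. Z. 29 (1929), 730–736.

[3] J. J. Duistermaat, F. A. Grünbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177–240.

[4] A. J. Durán, Exceptional Charlier and Hermite orthogonal polynomials, J. Approx. Theory 182 (2014), 29–58.

[5] A. J. Durán, Exceptional Meixner and Laguerre orthogonal polynomials, J. Approx. Theory 184 (2014), 176–208.

[6] A. J. Durán, Exceptional Hahn and Jacobi orthogonal polynomials, J. Approx. Theory 214 (2017), 9–48.

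[7] M. Á. García-Ferrero, D. Gómez-Ullate, R. Milson, A Bochner type characterization theorem for exceptional orthogonal polynomials, J. Math. Anal. Appl. 472 (2019), 584–626.

[8] M. Á. García-Ferrero, D. Gómez-Ullate, R. Milson, Classification of exceptional Jacobi polynomials, arXiv:2409.02656.

[9] J. S. Geronimo, D. T. Smith, WKB (Liouville–Green) analysis of second order difference equations and applications, J. Approx. Theory 69 (1992), 269–301.

[10] D. Gómez-Ullate, N. Kamran, R. Milson, A conjecture on exceptional orthogonal polynomials, Found. Comput. Math. 13 (2013), 615–666.

[11] M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, J. Pure Appl. Algebra 139 (1999), 109–131.

[12] N. M. Katz, *Rigid Local Systems*, Princeton University Press, 1996.

[13] R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

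[14] O. E. Lancaster, Orthogonal polynomials defined by difference equations, Amer. J. Math. 63 (1941), 185–207.

[15] D. A. Leonard, Orthogonal polynomials, duality and association schemes, SIAM J. Math. Anal. 13 (1982), 656–663.

[16] A. A. Oblomkov, Monodromy-free Schrödinger operators with quadratically increasing potentials, Theoret. and Math. Phys. 121 (1999), 1574–1584.

*Mathematics Subject Classification:* 42C05, 33C45, 39A06.

*Key words and phrases:* Exceptional orthogonal polynomials. Difference operators. Darboux transforms. Charlier polynomials. Meixner polynomials. Hahn polynomials.
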